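\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\para}[1]{\par\medskip\noindent(#1)}
\newenvironment{stmt}[1]
  {\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title{K3 surfaces via small fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oguiso proved that arbitrarily many projective K3 surfaces of Picard number
$2$ can have Hodge isometric transcendental lattices and pairwise
non-isomorphic N\'eron--Severi lattices. We give a short proof, in which the
surfaces are small deformations of one quartic, the Hodge isometries come from
a coordinate projection, and the N\'eron--Severi lattices are told apart by
their least positive self-intersection numbers. Unlike the proofs of Oguiso and
of Stellari, it uses no discriminant forms, no uniqueness theorem for
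indefinite lattices, and no surjectivity of the period map.
\end{abstract}

\maketitle

\section*{\S 1. Introduction}

This note gives a new proof of (1.5) below. The whole argument is in Section 2,
and the appendix carries it over to higher dimension.

\para{1.1} The arithmetic behind the proof is a single inequality: when $n$ is
large compared with the positive integer $a$, the least positive value of the
binary form $ax^2+nxy$ on $\Z^2$ is $a$. We shall attach a K3 surface to each
small reduced fraction $i/n$. Its transcendental lattice will depend only on
the denominator. For $n$ large compared with $i$, the inequality will recover
the numerator from the N\'eron--Severi lattice.

\para{1.2} An \emph{analytic K3 surface} is a compact connected complex surface
$X$ with $H^1(X,\mathcal O_X)=0$ and a nowhere vanishing holomorphic $2$-form
$\omega_X$. We reserve the name \emph{K3 surface} for the projective ones. The
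cup product makes $H^2(X,\Z)$ an even lattice of signature $(3,19)$, and one
has $(\omega_X,\omega_X)=0$ and $(\omega_X,\overline\omega_X)>0$. By the
Lefschetz $(1,1)$-theorem, the N\'eron--Severi lattice is
\[
\NS(X)=\{z\in H^2(X,\Z)\mid (z,\omega_X)=0\}.
\]
Its rank is the Picard number, and its orthogonal complement $T_X$ is the
transcendental lattice. A \emph{Hodge isometry} $T_X\to T_Y$ is an isomorphism
of lattices whose complexification takes $\C\omega_X$ to $\C\omega_Y$. See
\cite{BHPV} or \cite{Hu2} for this background. The interest of $T_X$ comes from
the next theorem, which is needed here only for (1.6).

\begin{stmt}{Theorem (1.3) (Mukai \cite{Mu}, Orlov \cite{Or})}
Two K3 surfaces $X$ and $Y$ have equivalent bounded derived categories of
coherent sheaves if and only if $T_X$ and $T_Y$ are Hodge isometric. In that
case $Y$ is isomorphic to a fine moduli space of stable sheaves on $X$.
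\end{stmt}

\para{1.4} One is thus led to ask how much of $X$, or just of $\NS(X)$, is
determined by the Hodge isometry class of $T_X$. For Picard number at least
$12$ it determines $X$ \cite[Proposition (6.2)]{Mu}. Oguiso showed that in
general even the number of possibilities for $\NS(X)$ is unbounded.

\begin{stmt}{Main Theorem (1.5) (Oguiso \cite[(1.7)]{Og})}
For every positive integer $N$ there exist K3 surfaces $X_1,\dots,X_N$ of
Picard number $2$ with the following properties.
\begin{enumerate}
\item The lattices $\NS(X_i)$, and hence the surfaces $X_i$, are pairwise
non-isomorphic.
\item The lattices $T_{X_i}$ are all Hodge isometric.
\end{enumerate}
\end{stmt}

The proof in \cite{Og} finds the lattices $\NS(X_i)$ through class numbers of
real quadratic fields, using the Siegel--Brauer theorem and Iwaniec's theorem
on almost-primes \cite{Iw}. The simplest earlier proof known to us is
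Stellari's \cite[\S3]{St}, which avoids analytic number theory. It starts from
the lattices with Gram matrices
\[
\begin{pmatrix}2di^2&n\\ n&0\end{pmatrix},\qquad 1\le i\le N, \tag{$*$}
\]
where $d>0$ is fixed and $n$ is a large prime, and it has four steps.
\begin{enumerate}
\item[(a)] The discriminant forms of these lattices are computed and compared.
\item[(b)] Nikulin's uniqueness theorem for indefinite lattices \cite{Ni} then
shows that their orthogonal complements in the K3 lattice are isomorphic.
\item[(c)] A case analysis of a matrix equation in $\mathrm{GL}(2,\Z)$ shows
that the lattices themselves are not.
\item[(d)] The surjectivity of the period map provides the surfaces.
\end{enumerate}

We start instead from the periods. They are $\omega-\frac in(v,\omega)f$, for a
fixed period $\omega$ and fixed integral classes $v$ and $f$. Both $\NS(X_i)$
and $T_{X_i}$ are then found by solving linear equations, and deleting the
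$f$-coordinate identifies all the $T_{X_i}$, together with their periods. This
removes (a) and (b). The inequality of (1.1) replaces (c). Finally, all $N$
periods tend to $\omega$ as $n\to\infty$, so the local Torelli theorem is
enough for (d).

Combining (1.5) with (1.3) gives \cite[(1.8)]{Og}:

\begin{stmt}{Corollary (1.6)}
The surfaces $X_1,\dots,X_N$ have equivalent derived categories. They are $N$
fine moduli spaces of stable sheaves on $X_1$ with pairwise non-isomorphic
Picard lattices.
\end{stmt}

\section*{Acknowledgement}

The examples are known ones. The lattices $(*)$, which reappear below, and the
choice of a large prime $n$ are due to Stellari. The periods $\omega+\C f$ are
those of the Tate--Shafarevich, or Brauer, family of an elliptic K3 surface;
see Markman \cite{Ma}, Verbitsky \cite{Ve} and Huybrechts \cite[\S1.2]{Hu3}.
Proposition (2.3)(2) is a coordinate form of the fact that the transcendental
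lattice of a projective member of this family is the kernel of a Brauer class
(\cite{Mu}, \cite{Ca}), and the same projection is used for $B$-fields in
\cite{HS} and \cite[\S1.2]{Hu3}. Van Geemen \cite[3.7, 4.9]{Ge} related these
kernels to the lattices $(*)$ by means of Nikulin's theory; see also \cite{MS}.
What is offered here is the direct and local proof of (1.5), which depends on
none of these results.

\section*{\S 2. Proof of (1.5)}

\para{2.1} A \emph{lattice} is a finitely generated free abelian group with a
non-degenerate integral symmetric bilinear form. We abbreviate $(z,z)$ to
$(z^2)$, and write $\Gamma_\R$, $\Gamma_\C$ for the real and complex
extensions of a lattice $\Gamma$. A nonzero $v\in\Gamma$ is \emph{primitive} if
its only rational multiples in $\Gamma$ are the integral ones. Let
$U=\Z e\oplus\Z f$ be the lattice with $(e^2)=(f^2)=0$ and $(e,f)=1$.

\begin{stmt}{Lemma (2.2)}
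Let $a$ and $n$ be positive integers with $n\ge 2a^2$. Then the least positive
value of $x(ax+ny)$ for $x,y\in\Z$ is $a$.
\end{stmt}

\begin{proof}
For $y=0$ the values are $ax^2$, and the least positive one is $a$. Suppose
that $y\ne0$ and $xw>0$, where $w=ax+ny$. Both $|x|$ and $|w|$ are at most
$xw$, so
\[
2a^2\le n\le |w-ax|\le |w|+a|x|\le 2a\cdot xw .
\]
Hence $xw\ge a$.
\end{proof}

\begin{stmt}{Proposition (2.3)}
Let $\Lambda=U\oplus\Gamma$ be an orthogonal sum of lattices. Let $v\in\Gamma$
be primitive, and let $\omega\in\Gamma_\C$ be orthogonal to no nonzero element
of $\Gamma$. For coprime positive integers $i$ and $n$, put $t=i/n$ and
\[
\omega_t=\omega-t\,(v,\omega)f,\qquad
S_t=\omega_t^{\perp}\cap\Lambda,\qquad
T_t=S_t^{\perp}\cap\Lambda .
\]
\begin{enumerate}
\item The vectors $h=ne+iv$ and $f$ form a basis of $S_t$.
\item The projection $\Lambda\to\Gamma$ maps $T_t$ isometrically onto
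\[
\Gamma_n=\{\gamma\in\Gamma\mid(\gamma,v)\equiv0\bmod n\},
\]
and its complexification takes $\omega_t\in(T_t)_\C$ to $\omega$.
\end{enumerate}
\end{stmt}

\begin{proof}
Write $z\in\Lambda$ as $z=pe+qf+\gamma$ with $p,q\in\Z$ and $\gamma\in\Gamma$.

(1) We have $(z,\omega_t)=(\gamma-ptv,\omega)$. By the hypothesis on $\omega$,
applied to $n(\gamma-ptv)\in\Gamma$, this vanishes exactly when $\gamma=ptv$.
Since $v$ is primitive, that equation forces $pt\in\Z$, that is, $p=nx$ with
$x\in\Z$. Its solutions are therefore the vectors $z=xh+qf$ with $x,q\in\Z$.

(2) We have $(z,f)=p$ and $(z,h)=nq+i(\gamma,v)$. Hence
\[
T_t=\{qf+\gamma\mid nq+i(\gamma,v)=0\}.
\]
As $i$ is prime to $n$, this equation has a solution $q\in\Z$ exactly when
$\gamma\in\Gamma_n$, and the solution is unique. So $qf+\gamma\mapsto\gamma$ is
a bijection $T_t\to\Gamma_n$. It preserves the bilinear form because $f$ is
orthogonal to itself and to $\Gamma$. Finally, $\omega_t$ is orthogonal to
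$S_t$, so it lies in $(T_t)_\C$, and its projection is $\omega$.
\end{proof}

Two classical facts turn the vectors $\omega_t$ into K3 surfaces: the local
Torelli theorem and Kodaira's projectivity criterion.

\begin{stmt}{Theorem (2.4)}
\begin{enumerate}
\item \textup{\cite[Chapter 6, Proposition 2.8]{Hu2}} Let $X_0$ be an analytic
K3 surface and $\Lambda=H^2(X_0,\Z)$. Then $\omega_{X_0}$ has an open
neighbourhood $W$ in $\Lambda_\C$ with the following property. For each
$\sigma\in W$ with $(\sigma^2)=0$, there are an analytic K3 surface $X$ and an
isomorphism of lattices $H^2(X,\Z)\to\Lambda$ taking $\C\omega_X$ to
$\C\sigma$.
\item \textup{\cite[Chapter IV, Theorem 6.2]{BHPV}} A compact complex surface
carrying a line bundle of positive self-intersection is projective.
\end{enumerate}
\end{stmt}

\para{2.5} Let $X_0\subset\mathbf P^3$ be the smooth quartic
$x_0^4-x_1^4+x_2^4-x_3^4=0$, with hyperplane class $H$. It contains the
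disjoint lines $L_\pm=\{x_0=\pm x_1,\ x_2=\pm x_3\}$. Since $(H^2)=4$,
$(H,L_\pm)=1$ and $(L_\pm^2)=-2$, the classes
\[
f=H-L_+,\qquad e=f+L_-
\]
satisfy $(e^2)=(f^2)=0$ and $(e,f)=1$. They span a copy of $U$, which splits
off because it is unimodular:
\[
\Lambda:=H^2(X_0,\Z)=U\oplus\Gamma .
\]
As $e$ and $f$ are algebraic, $\omega_{X_0}\in\Gamma_\C$. As $\Gamma$ has
signature $(2,18)$, we can fix a primitive $v\in\Gamma$ with $(v^2)=2d>0$. Let
$W$ be as in (2.4)(1).

\begin{stmt}{Lemma (2.6)}
There is an $\omega\in W\cap\Gamma_\C$ with $(\omega^2)=0$ which is orthogonal
to no nonzero element of $\Gamma$.
\end{stmt}

\begin{proof}
The real and imaginary parts $\alpha_0,\beta_0\in\Gamma_\R$ of $\omega_{X_0}$
are orthogonal and have the same positive square. Choose $\alpha\in\Gamma_\R$
close to $\alpha_0$ and outside the countably many hyperplanes $\gamma^\perp$,
$0\neq\gamma\in\Gamma$. Project $\beta_0$ orthogonally to $\alpha^\perp$, and
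rescale by a positive factor to get $\beta$ with $(\beta^2)=(\alpha^2)$. Then
$\beta\to\beta_0$ as $\alpha\to\alpha_0$, so $\omega=\alpha+\sqrt{-1}\,\beta$
has the required properties once $\alpha$ is close enough to $\alpha_0$.
\end{proof}

\para{2.7} We now prove (1.5). Fix $\omega$ as in (2.6). Choose a prime
$n>2d^2N^4$ so large that the vectors
\[
\omega_{i/n}=\omega-\frac in\,(v,\omega)f,\qquad 1\le i\le N,
\]
all lie in the open set $W$. The fractions $i/n$ are reduced, and
$(\omega_{i/n}^2)=(\omega^2)=0$. By (2.4)(1) there are analytic K3 surfaces
$X_i$ and isomorphisms $H^2(X_i,\Z)\simeq\Lambda$ taking $\C\omega_{X_i}$ to
$\C\omega_{i/n}$. These identify $\NS(X_i)$ with $S_{i/n}$, and $T_{X_i}$ with
$T_{i/n}$.

By (2.3)(1), the lattice $\NS(X_i)$ has rank $2$ and quadratic form
\[
\bigl((xh+yf)^2\bigr)=2x\,(di^2x+ny).
\]
In particular $(h^2)>0$, so $X_i$ is projective by (2.4)(2). By (2.2) with
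$a=di^2$, the least positive self-intersection number in $\NS(X_i)$ is $2di^2$.
These $N$ numbers are distinct, which proves (1.5)(1).

By (2.3)(2), each pair $(T_{X_i},\C\omega_{X_i})$ is isomorphic to
$(\Gamma_n,\C\omega)$. The latter does not depend on $i$, which proves
(1.5)(2). \qed

\section*{Appendix}

The same argument proves Oguiso's extension of (1.5) to higher dimension. Here
a hyperk\"ahler manifold is a simply connected compact K\"ahler manifold $X$
such that $H^{2,0}(X)$ is spanned by a holomorphic symplectic form $\omega_X$.
The group $H^2(X,\Z)$ carries the Beauville--Bogomolov form, and $\NS(X)$ and
$T_X$ are described by it as in (1.2).

\begin{stmt}{Proposition A (Oguiso \cite[Appendix]{Og})}
For all $m\ge2$ and $N\ge1$ there exist $N$ projective hyperk\"ahler manifolds
of dimension $2m$ with Hodge isometric transcendental lattices and pairwise
non-isomorphic N\'eron--Severi lattices. No two of them are birational.
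\end{stmt}

\begin{proof}
Let $X_0$ be the quartic of (2.5). By \cite{Be}, the Hilbert scheme
$\operatorname{Hilb}^m(X_0)$ is a hyperk\"ahler manifold of dimension $2m$. Its
second cohomology lattice is the orthogonal sum $U\oplus\Gamma\oplus\Z\delta$
with $(\delta^2)=-2(m-1)$, and its period is $\omega_{X_0}$. Both parts of
(2.4) hold for hyperk\"ahler manifolds with the Beauville--Bogomolov form, by
\cite[Th\'eor\`eme 5]{Be} and \cite[Theorem 3.11 and Erratum]{Hu1}. So (2.6)
and (2.7) apply unchanged with $\Gamma\oplus\Z\delta$ in place of $\Gamma$, and
give the first assertion. The second follows because birational hyperk\"ahler
manifolds have Hodge isometric second cohomology \cite[Lemma 2.6]{Hu1}, and
hence isomorphic N\'eron--Severi lattices.
\end{proof}

\end{document}
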